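\documentclass[twocolumn,floatfix,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ham}{\hat H}
\newcommand{\Op}{\hat O}
\newcommand{\locmat}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Slow local operators without conserved operators in the disordered XXZ spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exponential decay of the smallest commutator between a Hamiltonian and an operator on $L$ sites has been proposed as a conclusive sign of a local integral of motion. We show that it is not. For every non-zero interaction and every disorder strength, we prove that the XXZ chain in a topologically generic bounded field has no quasi-local conserved operator other than the identity. At strong disorder the field can be chosen so that the chain nevertheless has exponentially many exponentially slow operators, generated by dressed spins. In unbounded stationary fields the decay can be arbitrarily fast while even conserved operators of finite Frobenius norm are absent. We also prove exponential decay for independent Cauchy fields of any strength, with no assumption on level statistics. Finally, we give a test, built from the same finite matrices, that is necessary and sufficient for a conserved operator of finite Frobenius norm.
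\end{abstract}
\maketitle

\section{Introduction}

An isolated quantum system with local interactions is expected to forget its initial state, apart from a few global charges. Strongly disordered chains are the main candidates for a robust exception. Their many-body localised (MBL) phase is characterised by local integrals of motion (LIOMs), which commute with the Hamiltonian and are concentrated near one site~\cite{SPA,HNO}. The existence of LIOMs has been proved under an assumption on level statistics~\cite{Imbrie,LLA,Borgnia}, and without it for Ising chains with very weak bonds~\cite{Borgnia}. For the XXZ chain in bounded random fields, rare segments are known to be localised unconditionally~\cite{DGHP}. Most other evidence comes from finite-size diagnostics.

O'Brien, Abanin, Vidal and Papi\'c~\cite{OAVP} introduced one such diagnostic, adapting Ref.~\onlinecite{Kim}. They minimised the commutator with the Hamiltonian over operators on $L$ sites. The minimum $\rho_L$ is the lowest eigenvalue of a ``commutant matrix''. For $L\le8$ and strong disorder they observed exponential decay of $\rho_L$, together with many other small eigenvalues whose eigenvectors resemble products of spins. They argued that this decay implies an exactly conserved operator with exponential tails. Later work reached larger $L$~\cite{Pancotti} and related slow operators with local weight to thermalisation~\cite{Yang}.

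In this work we settle whether that implication holds. Our main result, Theorem 1, is that it fails in the same interacting model, with uniform couplings and bounded fields. All three signatures (exponential decay, an exponentially large count and a spin algebra) can occur when there is no quasi-local conserved operator at all. Moreover, the absence of such operators is topologically generic at every disorder strength. Theorem 2 extends the counterexample to the Frobenius norm, using unbounded fields. Theorem 3 proves exponential decay for a model with independent disorder, and Theorem 4 supplies a correct test.

Theorem 1 is a many-body counterpart of the generic absence of eigenvalues for one particle~\cite{Simon,dRMS}. Mirror resonances as a cause of that absence go back to Ref.~\onlinecite{JS}. Interactions can suppress these resonances~\cite{IS}. The closest many-body work is that of Tu, Li and Das Sarma~\cite{Tu}, who found extended and localised critical phases in asymptotically solvable models with a hierarchical mirror structure. Theorem 2 uses the same mechanism. The new difficulty in Theorem 1 is that bounded fields cannot isolate a finite segment. We overcome it by continuing the outside fields to imaginary values.

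Sections \ref{sec:def}--\ref{sec:method} give the definitions, the model and the tools. Sections \ref{sec:bounded}--\ref{sec:test} contain the four theorems, and Sec.~\ref{sec:conc} lists what remains open. Two propositions are proved in the appendices.

\section{Background and definitions}\label{sec:def}

We consider spins $1/2$ on $\Z$. The operator norm is $\|\cdot\|$. The normalised trace defines an inner product $\langle A,B\rangle$, in which Pauli strings are orthonormal, and the Frobenius norm $\|\cdot\|_2$. An operator has \emph{finite Frobenius norm} if its Pauli coefficients are square summable. It is \emph{quasi-local} if it is an operator-norm limit of finitely supported operators.

Let $\mathsf E_l$ be the normalised partial trace over the sites outside $[-l,l]$, and write
\begin{equation}
\Op_l=\mathsf E_l\Op,\qquad \partial\Op_l=\Op_l-\Op_{l-1}.
\end{equation}
Exponential tails in operator norm make $\Op$ quasi-local, whatever the decay length. Since $\|\partial\Op_l\|\le2^{l+1/2}\|\partial\Op_l\|_2$, so do Frobenius tails $e^{-l/\xi}$ with $\xi<1/\ln2$.

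We call $\Op$ \emph{conserved} if
\begin{equation}\label{cons}
\langle[\ham,A],\Op\rangle=0\quad\text{for all finitely supported }A.
\end{equation}
Every operator left invariant by the time evolution satisfies this condition. \emph{Dressed spins} in a window are operators $U\sigma^z_xU^\dag$, for distinct sites $x$ and a common unitary $U$ on that window.

\section{Model: the disordered XXZ spin chain}

The Hamiltonian is
\begin{align}
\ham=\sum_x\Big[&\frac t4(\sigma^x_x\sigma^x_{x+1}+\sigma^y_x\sigma^y_{x+1})\nonumber\\
&+\frac V4\sigma^z_x\sigma^z_{x+1}+\frac{h_x}2\sigma^z_x\Big],
\end{align}
with $t\ne0$. Each bond term has norm $J=|t|/2+|V|/4$. Reference~\onlinecite{OAVP} draws the $h_x$ uniformly from $[-\Delta,\Delta]$.

Let $\mathcal F_k$ be the space spanned by configurations with $k$ up spins (magnons) and all other spins down. After subtracting the energy of the all-down state, $\ham$ acts on $\mathcal F_k$ as an operator $H_k$, which is bounded when the fields are bounded.

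\section{Method}\label{sec:method}

The commutant matrix $\locmat$ of a window is defined on traceless operators supported there by
\begin{equation}
\langle A,\locmat B\rangle=\langle[\ham,A],[\ham,B]\rangle .
\end{equation}
We first record how it acts on truncations of a conserved operator. Let $H_{(l)}$ be the Hamiltonian of $[-l,l]$, and let $b_l$ be the sum of the two bonds leaving this interval. Testing Eq.~\eqref{cons} with $A$ supported in $[-l,l]$ gives $[H_{(l)},\Op_l]=-\mathsf E_l[b_l,\Op_{l+1}]$. Since $\mathsf E_lb_l=0$ and $[b_l,\Op_{l-1}]=0$,
\begin{equation}\label{trunc}
[\ham,\Op_l]=[b_l,\partial\Op_l]-\mathsf E_l[b_l,\partial\Op_{l+1}].
\end{equation}
Thus a LIOM with exponential tails makes $\rho_L$ exponentially small. The argument for the converse in Ref.~\onlinecite{OAVP} compares the minimisers with truncations of one integral of motion, whose existence is the point at issue.

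Our counterexamples rest on two propositions about mirror symmetry.

\emph{Proposition 1.} Let $V\neq0$ and $m\ge1$. The open chain on the sites $-m,\dots,m$ with $h_{-x}=h_x$ has simple spectrum for all $(h_0,\dots,h_m)$ outside the zero set of a non-zero polynomial.

\emph{Proposition 2.} Let $H$ and $N$ be bounded self-adjoint operators that commute with a unitary reflection $R$, $R^2=1$. Suppose that $N$ has integer spectrum $\ge0$, that the projector $P$ onto its kernel has finite rank, and that $PHP$ has simple spectrum on this kernel. Consider real pairs $(c,E)$ for which $H+cN$ has both an even and an odd unit eigenvector of energy $E$, each with $\langle N\rangle<1/2$. Then the numbers $c-2E$ form a set of Lebesgue measure zero.

In the application, $N$ counts magnons outside a finite core. Proposition 2 then transfers non-degeneracy from the isolated core to the infinite chain, even for eigenvalues embedded in a continuum.

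\section{Eigenvalue decay without conserved operators}\label{sec:bounded}

We give $[-\Delta,\Delta]^\Z$ the product topology.

\emph{Theorem 1.} Let $V\ne0$.

(a) For every $\Delta>0$, there is a dense $G_\delta$ set of fields in $[-\Delta,\Delta]^\Z$ for which every quasi-local conserved operator is a multiple of the identity.

(b) For every $\beta\ge1$ there is a constant $D$ such that, if $\Delta\ge\max(D|t|,|V|)$, some field in $[-\Delta,\Delta]^\Z$ has the property in (a) and also the following one. For every site $i$ and all large $l$, the window $[i-l,i+l]$ supports at least $l/10$ dressed spins with
\begin{equation}\label{slow}
\|[\ham,\tau]\|\le Je^{-\beta l},
\end{equation}
and its commutant matrix has at least $2^{l/10}-1$ eigenvalues below $J^2e^{-\beta l}$.

\emph{Step 1: a conserved operator forces a bound state.} Let $\Op$ be quasi-local and conserved, with blocks $O_{jk}:\mathcal F_k\to\mathcal F_j$. By Eq.~\eqref{trunc}, $\|[\ham,\Op_l]\|\to0$, so
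\begin{equation}\label{inter}
H_jO_{jk}=O_{jk}H_k .
\end{equation}
Subtract a multiple of the identity so that $O_{00}=0$. The action on $\bigoplus_k\mathcal F_k$ preserves operator norms. Hence, if $\Op\neq0$, some block is non-zero. Choose one with $j+k$ minimal. Replacing $\Op$ by its adjoint if necessary, we have $k\ge1$.

This block is compact. To see this, let $X$ be supported in a finite set $\Lambda$, with $\|X-\Op\|\le\epsilon$. The part of $X_{jk}$ with no magnons outside $\Lambda$ has finite rank. With $r\ge1$ magnons at given positions outside $\Lambda$, it acts as a restriction of $X_{j-r,k-r}$, whose norm is at most $\epsilon$ by minimality. So $O_{jk}$ is within $2\epsilon$ of a finite-rank operator.

By Eq.~\eqref{inter}, the non-zero compact operator $O_{jk}^\dag O_{jk}$ commutes with $H_k$. It has a finite-dimensional eigenspace, which contains an eigenvector of $H_k$. It therefore suffices to find fields for which no $H_k$ with $k\ge1$ has an eigenvector.

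\emph{Step 2: closed sets.} Let $Q_n$ project onto configurations with all magnons in $[-n,n]$. Let $\mathcal B_{k,n}$ be the set of fields for which $H_k$ has a unit eigenvector $\phi$ with
\begin{equation}\label{local}
\|(1-Q_n)\phi\|\le\epsilon_k:=\frac1{10k}.
\end{equation}
Every field with an eigenvector belongs to one of these sets.

Each $\mathcal B_{k,n}$ is closed. Indeed, pointwise convergence of the fields gives strong convergence of $H_k$. Along a subsequence the eigenvalues converge and the eigenvectors converge weakly. Since $Q_n$ has finite rank, the limit is an eigenvector with $\|\phi\|\le1$ and $\|Q_n\phi\|^2\ge1-\epsilon_k^2$. After normalisation it obeys Eq.~\eqref{local}.

\emph{Step 3: empty interior.} Suppose that $\mathcal B_{k,n}$ contains every field whose restriction to $[-a,a]$ lies in some non-empty open set, where $a\ge n$. Consider fields of this kind that are symmetric under the reflection $R$ about the site $a+1$. Call $[-a,3a+2]$ the core, and let $N$ count the magnons outside it. On $x<-a$ put $h_x=f_x+c$ with $|c|<\Delta/2$. For now $f_x=0$, but any $f_x\in[0,\Delta/2]$ would do.

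Then $H_k=H+cN$. Up to a constant, $PHP$ is the $k$-magnon sector of the isolated core with both end fields shifted by $-V/2$. By Proposition 1 we can fix the core fields so that its spectrum is simple.

For each $c$ there is an eigenvector $\phi_c$, of energy $E_c$, obeying Eq.~\eqref{local}. Because $Q_nRQ_n=0$, we have $|\langle\phi_c,R\phi_c\rangle|\le2\epsilon_k$. The vectors $\phi_c\pm R\phi_c$ therefore have norm at least one. After normalisation they are even and odd eigenvectors of energy $E_c$, with $\langle N\rangle\le4k\epsilon_k^2<1/2$. By Proposition 2, the numbers $v_c=c-2E_c$ form a null set.

The vectors $Q_n\phi_c$ lie in a finite-dimensional ball. We can thus divide the interval of $c$ into finitely many sets, on each of which $\|Q_n(\phi_c-\phi_{c'})\|\le1/10$. On such a set $\|\phi_c-\phi_{c'}\|\le3/10$, so $|\langle\phi_c,\phi_{c'}\rangle|\ge1/2$. Also $|\langle\phi_c,N\phi_{c'}\rangle|\le k\epsilon_k^2\le1/100$. The identity
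\begin{equation}
(E_c-E_{c'})\langle\phi_c,\phi_{c'}\rangle=(c-c')\langle\phi_c,N\phi_{c'}\rangle
\end{equation}
then gives $|c-c'|\le2|v_c-v_{c'}|$. Each of the finitely many sets is a Lipschitz image of a null set, yet together they cover an interval. This contradiction shows that $\mathcal B_{k,n}$ has empty interior. Baire's theorem proves (a).

\emph{Step 4: slow operators.} We use Theorem 1 of Ref.~\onlinecite{DGHP} in the following form. Consider a chain of $n$ sites with Hamiltonian $\sum\theta_x\sigma^z_x+\kappa\sum\sigma^z_x\sigma^z_{x+1}$ plus nearest-neighbour terms of norm at most $\gamma^2/4$. Here $|\kappa|\le1$ and the $\theta_x$ are independent and uniform on $[0,1]$. There are constants $\gamma_0,\mu>0$ such that, for $\gamma<\gamma_0$ and every $n$, the following holds with positive probability. Some diagonalising unitary $U$ satisfies
\begin{equation}
\tau_x:=U\sigma^z_xU^\dag=\sum_{r\ge0}\tau_{x,r},\qquad\|\tau_{x,r}\|\le\gamma^{\mu r},
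\end{equation}
with $\tau_{x,r}$ supported within distance $r$ of $x$.

Apply this to $4\ham/\Delta$ with $h_x=\Delta\theta_x/2$ and $\gamma=(8|t|/\Delta)^{1/2}$, on each block $(-2^{j+1},-2^j]$ with $j\ge2$. The block has $n=2^j$ sites. Its spectrum is almost surely simple, since the discriminant is a polynomial in the fields that is non-zero at generic large fields. We can therefore choose block fields $f_x\in[0,\Delta/2]$ for which the $\tau_x$ exist and also commute with the block magnetisation.

Take $D$ so large that $\gamma<\gamma_0$, $\gamma^\mu\le1/2$ and $\alpha:=(\mu/4)\ln(1/\gamma)>5\beta$. For the $n/2$ sites in the middle of the block, only the two outgoing bonds fail to commute with $\tau_x$, and only through terms with $r\ge n/4$. Hence
\begin{equation}\label{good}
\|[\ham,\tau_x]\|<9Je^{-\alpha n}.
\end{equation}
Keep these spins fixed. Let $\mathcal G_j$ be the set of block fields in $(-\Delta,\Delta)^n$ for which Eq.~\eqref{good} holds. It is open, and it contains $f+c$ for all $|c|<\Delta/2$.

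Let $\mathcal X$ be the set of fields lying in $\mathcal G_j$ on every block, and unrestricted in $[-\Delta,\Delta]$ elsewhere. It is a countable product of completely metrisable spaces, so Baire's theorem applies to it. Repeat Step 3 inside $\mathcal X$, taking $-a$ to be the left end of a block and using the fields $f_x$ just chosen. All the symmetric fields used there lie in $\mathcal X$, because $\mathcal X$ places no restriction on the right half-line. So $\mathcal X$ contains a field outside every $\mathcal B_{k,n}$.

For large $l$, the window $[i-l,i+l]$ contains a block with $n\ge l/5$, which gives Eq.~\eqref{slow}. Take $r=\lceil l/10\rceil$ of its spins. Their $2^r-1$ non-trivial products are traceless and orthonormal. Any unit vector in their span has commutator at most $r2^{r/2}Je^{-\beta l}$. The square of this is below $J^2e^{-\beta l}$ for large $l$, and the min-max principle completes (b). \hfill$\square$

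\section{Eigenvalue counting in a hierarchical field}\label{sec:count}

Theorem 1 does not exclude slowly decaying Frobenius tails. If the fields may be unbounded, these can be excluded too, and the count of small eigenvalues can be almost $2^L$.

\emph{Theorem 2.} Let $V\ne0$, and let $\varepsilon_L>0$ be any sequence. There is a stationary ergodic random field with the following properties almost surely. The commutant matrix of every window of length $L\ge16$ has at least $2^{L-2\sqrt L}-1$ eigenvalues not exceeding $\varepsilon_L^2$. Every conserved operator of finite Frobenius norm is a multiple of the identity.

\emph{Decoupling.} Suppose that two sites $x_\pm$, at distance at least four, have fields at least $g\ge1$, while their neighbours have $|h|\le1$. Let $\ham^0$ be $\ham$ without the hopping terms that touch $x_\pm$. Split the hopping at such a site into the parts $T_x^\pm$ that raise and lower its spin, and put
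\begin{equation}
S=-\sum_{x=x_\pm}\frac{T_x^+-T_x^-}{h_x},\qquad U=e^S .
\end{equation}
Then $[\ham,S]=\ham^0-\ham$, up to terms of order $1/g$. Integrating $e^{-uS}[\ham,S]e^{uS}$ over $0\le u\le1$ gives
\begin{equation}\label{dec}
\|U-1\|\le C/g,\qquad\|U^\dag\ham U-\ham^0\|\le C/g,
\end{equation}
where $C$ depends only on $t$ and $V$.

\emph{Construction.} We define even sequences $F_k$ of period $2^k$, starting from $F_1=0$. Away from multiples of $2^k$, let $F_k$ differ from $F_{k-1}$ by at most
\begin{equation}
2^{-k}\min\{1,\,4^{-i}\delta_i:2\le i<k\}.
\end{equation}
By Proposition 1 we can arrange that the chain on $1,\dots,2^k-1$ has simple spectrum when both end fields are shifted by $V/2$, and also when both are shifted by $-V/2$. Let $\delta_k>0$ be the smallest gap in these two spectra. At multiples of $2^k$ put $F_k=g_k+1$. We take $g_k\ge1$ increasing, with $g_k\ge k/\delta_k$ and $g_k\ge2C/\varepsilon_L$ for all $L<4^{k+1}$.

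Let $\omega$ be a uniformly random 2-adic integer and set $h_x=\lim_kF_k(x+\omega)$. The limit exists for $\omega\notin\Z$. The field is stationary and ergodic, since addition of one is ergodic on the 2-adic integers.

Call $x$ a level-$k$ barrier if $x+\omega\equiv0\bmod2^k$, where $k\ge2$. It has field at least $g_k$, and its neighbours have $|h|\le1$. Between consecutive level-$k$ barriers, the fields are within $4^{-k}\delta_k$ of the symmetric pattern $F_k$.

\emph{Counting.} Take $2^k\le\sqrt L<2^{k+1}$. Let $x_\pm$ be the outermost level-$k$ barriers whose neighbours lie in the window. The interval $[x_-,x_+]$ has at least $L-2\sqrt L$ sites. Choose a joint eigenbasis of $\sigma^z_{x_\pm}$ and the part of $\ham^0$ on this interval. Every $X$ diagonal in this basis commutes with $\ham^0$. By Eq.~\eqref{dec}, $\|[\ham,UXU^\dag]\|_2\le\varepsilon_L\|X\|_2$, which gives the count.

\emph{Absence of conserved operators.} Let $\Op$ be conserved and let $A$ be a Pauli string other than the identity. Let $x_\pm$ now be the consecutive level-$k$ barriers surrounding the origin. Since $\omega\notin\Z$, the barriers and their midpoint all recede to infinity as $k\to\infty$. Let $A^R$ be the mirror image of $A$ about the midpoint, and put
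\begin{equation}
Y=\tfrac12(1+\sigma^z_{x_-}\sigma^z_{x_+})(A-A^R).
\end{equation}
Let $\tilde H$ be $\ham^0$ with the fields between the barriers replaced by $F_k$. When the barrier spins are parallel, the interior part of $\tilde H$ is symmetric and has simple spectrum. Its eigenvectors are even or odd, so $A-A^R$ has zero diagonal in that basis. Hence $Y=[\tilde H,X]$ for some $X$ on $[x_-,x_+]$ with $\|X\|_2\le2/\delta_k$.

Restoring the true fields changes this commutator by at most $2^{1-k}$. Together with Eq.~\eqref{dec} and $g_k\delta_k\ge k$, this gives
\begin{equation}
\|[\ham,UXU^\dag]-Y\|_2\to0 .
\end{equation}
Equation~\eqref{cons} then yields $\langle Y,\Op\rangle\to0$. Now $2Y-A$ consists of three Pauli strings that reach arbitrarily far from the origin, so their overlaps with $\Op$ tend to zero. Thus $\langle A,\Op\rangle=0$. \hfill$\square$

\section{Eigenvalue decay for heavy-tailed disorder}\label{sec:tails}

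Exponential decay can also be proved for independent fields, even at arbitrarily weak disorder. The mechanism is the long lifetime of one spin in a strong field, familiar from prethermalisation~\cite{ADHH,SP}. Heavy-tailed fields have previously been shown to slow operator growth~\cite{Baldwin} and to give approximate LIOMs~\cite{Borgnia}. Here we need an exponential estimate that tolerates other large fields nearby.

\emph{Theorem 3.} Let the fields be independent and identically distributed. Put $p(s)=\mathbb P(|h|\ge s)$ and $m(s)=\mathbb E\min(|h|,s)$. For any $s>0$ and any integer $d\ge1$ with $d\le L/3$ and $d\le s/[16(J+m(s))]$,
\begin{equation}\label{heavy}
\mathbb P\big[\rho_L>16J^2(8J/s)^{2d}\big]\le e^{-Lp(s)/12}.
\end{equation}
In particular, for Cauchy fields of any width $\Delta>0$, any $V$ and any $\beta>0$,
\begin{equation}\label{cauchy}
\limsup_{L\to\infty}\mathbb P\big[\rho_L>J^2e^{-\beta L}\big]\le e^{-1/(100\beta)} .
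\end{equation}

\emph{Proof.} Call $x$ dominant if $|h_x|\ge s$ and $\sum_{0<|y-x|\le d}|h_y|\le s/4$. Place such a site at the origin and write $h=|h_0|$. The terms of $H_{(d)}$ other than $h_0\sigma^z_0/2$ have norms summing to at most $h/4$. For $0\le r\le d$, the operator $\tau_r=\mathrm{sign}\,H_{(r)}$ is therefore traceless and squares to one. With $\tau_{-1}=0$,
\begin{equation}\label{step}
\|[\ham,\tau_r]\|=\|[b_r,\tau_r-\tau_{r-1}]\|\le4J\|\tau_r-\tau_{r-1}\| .
\end{equation}

For $r<d$, compare $H_{(r+1)}$ with $\tfrac12(H_{(r+1)}+\tau_rH_{(r+1)}\tau_r)$. Neither has spectrum in $(-h/4,h/4)$. Their signs are $\tau_{r+1}$ and $\tau_r$, and they differ by $\tfrac12\|[\ham,\tau_r]\|$ in norm. The Davis--Kahan theorem~\cite{DK} bounds the distance between their positive spectral projectors by this difference divided by the separation $h/2$. Thus
\begin{equation}
\|\tau_{r+1}-\tau_r\|\le\frac2h\|[\ham,\tau_r]\| .
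\end{equation}
Iterating with Eq.~\eqref{step} gives $\|[\ham,\tau_d]\|\le4J(8J/s)^d$.

By Markov's inequality applied to $\sum_y\min(|h_y|,s)$, a site is dominant with probability at least $p(s)/2$. In a segment of $3d$ sites, at most one of the middle $d$ sites can be dominant. So one of them is, with probability at least $dp(s)/2$. The window contains at least $L/(6d)$ disjoint segments, which proves Eq.~\eqref{heavy}.

For Cauchy fields, $p(s)\sim2\Delta/(\pi s)$ and $m(s)\sim(2\Delta/\pi)\ln s$. Take $s=50\beta\Delta L/(3\pi)$ and the largest allowed $d$. Then $2d\ln(s/8J)\sim\frac{25}{24}\beta L$ and $Lp(s)/12\to1/(100\beta)$. \hfill$\square$

For exponential tails $p(s)=e^{-s/\Delta}$, the choice $s=\frac\Delta2\ln L$ gives $\rho_L\le L^{-c\ln\ln L}$ with probability tending to one, for some $c>0$. A power law is thus excluded at every strength of such disorder.

\section{A spectral measure that detects conserved operators}\label{sec:test}

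The missing information is the weight that slow modes place on a fixed local operator. Let $\locmat_l$ be the commutant matrix of $[-l,l]$, with eigenvalues $\rho^{(n)}$ and orthonormal eigenvectors $X^{(n)}$. For a traceless, finitely supported $A$, define
\begin{equation}
w_l(A)=\sum_n\frac{|\langle X^{(n)},A\rangle|^2}{1+l^2\rho^{(n)}} .
\end{equation}
Let $\bar A$ be the orthogonal projection of $A$ onto the conserved operators of finite Frobenius norm. Its squared norm is the Mazur weight~\cite{Mazur}, usually obtained by time averaging~\cite{Chandran}. The need for both slowness and local weight is stressed in Ref.~\onlinecite{Yang}. The next theorem shows that one fixed polynomial threshold suffices in a finite window.

\emph{Theorem 4.} For every field sequence,
\begin{equation}
(1+l^2\locmat_l)^{-1}A\to\bar A,\qquad w_l(A)\to\|\bar A\|_2^2,
\end{equation}
with convergence in Frobenius norm. Hence a non-trivial conserved operator of finite Frobenius norm exists if and only if $\lim_lw_l(A)>0$ for some Pauli string $A\neq1$.

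\emph{Proof.} The operator $X_l=(1+l^2\locmat_l)^{-1}A$ minimises
\begin{equation}
\Phi_l(X)=\|X-A\|_2^2+l^2\|[\ham,X]\|_2^2
\end{equation}
among traceless operators in the window. Use the trial operator $Z_l=n^{-1}\sum_{j=n+1}^{2n}\bar A_j$, where $n=\lfloor l/2\rfloor$. The two terms in Eq.~\eqref{trunc}, at radius $j$, lie in the ranges of $\mathsf E_{j+1}-\mathsf E_j$ and $\mathsf E_j-\mathsf E_{j-1}$. Each family is therefore orthogonal for different $j$, and
\begin{equation}
\|[\ham,Z_l]\|_2\le\frac{8J}n\|\bar A-\bar A_n\|_2=o(1/l).
\end{equation}
So $\limsup\Phi_l(X_l)\le\|\bar A-A\|_2^2$.

It follows that $X_l$ is bounded and $[\ham,X_l]\to0$. Every weak limit point is conserved and is at least as close to $A$ as $\bar A$ is, so it equals $\bar A$. The norms $\|X_l-A\|_2$ then converge to $\|\bar A-A\|_2$, which makes the convergence strong. Finally, $w_l(A)=\langle A,X_l\rangle$. \hfill$\square$

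\section{Conclusions and outlook}\label{sec:conc}

Exponentially small eigenvalues of the commutant matrix are necessary for a LIOM with exponential tails, but they are not sufficient. This remains so when they are exponentially numerous and come from dressed spins. The slow operators at different scales can be different operators, none of which survives in the infinite chain. The weight $w_l$ distinguishes the two situations.

These results do not decide whether independent fields, uniform on $[-\Delta,\Delta]$, give MBL almost surely. A dense $G_\delta$ set can have probability zero, as it does for Anderson localisation. We have not proved exponential decay of $\rho_L$ for that ensemble. It also remains open whether bounded fields and uniform couplings can produce exponential decay with no conserved operator of finite Frobenius norm.

\appendix

\section{Simple spectrum of the mirror-symmetric chain}

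We prove Proposition 1. Put $n_x=(1+\sigma^z_x)/2$, $N_0=n_0$ and $N_j=n_j+n_{-j}$. Up to a scalar, the Hamiltonian is $K+\sum_jh_jN_j$, with $K$ independent of the fields. The \emph{profile} $\nu$ of a configuration is its list of values of the $N_j$. Call $j\ge1$ \emph{unpaired} if $\nu_j=1$.

The characteristic polynomial $p(E,h)$ is monic in $E$. Its homogeneous part of top degree is $\prod(E-h\cdot\nu)$, taken over all configurations. Suppose that its discriminant vanishes identically. Then $q^2$ divides $p$ for some non-constant polynomial $q$. The top part of $q$ is a product of forms $E-h\cdot\nu$. Let $\Sigma$ be the non-empty set of profiles occurring in it.

\emph{Resonant limit.} Fix $\nu\in\Sigma$ and $j\ge1$. Call $\nu'$ \emph{related} to $\nu$ if it has the same entries outside $\{j-1,j\}$ and the same value of $\nu_{j-1}+\nu_j$. Use the variables
\begin{equation}
u=h_j-h_{j-1},\quad g=(h_i)_{i\ne j},\quad e=E-h\cdot\nu+u\nu_j .
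\end{equation}
For related profiles, $E-h\cdot\nu'=e-u\nu'_j$. For all others it contains a non-zero linear form in $g$. Let $H_*(u)$ be the compression of $K+uN_j$ to configurations with related profiles. Expanding the determinant, the part of $p$ of highest degree in $g$ is $\det(e-H_*(u))$ times linear forms in $g$.

Taking highest-degree parts is multiplicative. The corresponding part of $q$ is therefore a polynomial $q_*(e,u)$ times linear forms in $g$, and
\begin{equation}\label{square}
q_*^2\ \text{ divides }\ \det(e-H_*(u)).
\end{equation}
The top part of $p$ already has the full degree in $g$. Since degrees add, the same holds for $q$, so the two ways of taking highest parts of $q$ commute. Hence the top part of $q_*$ is a product of forms $e-u\nu'_j$, in which exactly the related $\nu'\in\Sigma$ occur. In particular $q_*$ is non-constant. As $u\to\pm\infty$, the slopes $e/u$ of its roots tend to exactly these values $\nu'_j$.

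\emph{Permutations.} Let $j\ge2$. Each block of $H_*$ describes two independent dimers, on $(j-1,j)$ and on its mirror image, with all other spins frozen. A dimer with one magnon has two real-analytic eigenvalue branches that do not cross. Along either branch the magnon changes site as $u$ runs from $-\infty$ to $\infty$. An empty or full dimer has equal occupation on its two sites.

So every branch of $H_*$ with slope $\nu_j$ at $+\infty$ has slope $\nu_{j-1}$ at $-\infty$. There are finitely many branches, so $q_*$ vanishes at uncountably many points of one of them with slope $\nu_j$ at $+\infty$. By analyticity it vanishes along that whole branch. Thus $\Sigma$ is invariant under permutations of $\nu_1,\dots,\nu_m$.

\emph{Descent.} Choose $\nu\in\Sigma$ with the fewest unpaired indices. Suppose there are at least two. Permute so that $\nu_1=\nu_2=1$, and take $j=1$. Each block of $H_*$ describes one magnon or one hole on the sites $-1,0,1$. Its characteristic polynomial is
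\begin{equation}
(y-a)(y-a')(z-a_0)-\frac{t^2}4(2y-a-a'),
\end{equation}
where $y=e-u$, and $z=e$ for a magnon or $z=e-2u$ for a hole. Since the spins at $\pm2$ are opposite, $a-a'=\pm V\ne0$.

This polynomial is linear in $z$ with coprime coefficients, and is therefore irreducible. So $q_*$ is divisible by one such cubic, and has a root of slope $0$ or $2$. This gives a profile in $\Sigma$ with fewer unpaired indices, a contradiction.

If there is exactly one unpaired index, permute it to $j=1$. Then $H_*$ is a single $3\times3$ tridiagonal matrix with non-zero off-diagonal entries. Its eigenvalues are simple, contradicting Eq.~\eqref{square}. If there is none, $\nu$ belongs to only one configuration. Its form then appears only once in the top part of $p$, so $q^2$ cannot divide $p$. \hfill$\square$

\section{From the isolated core to the infinite chain}

We prove Proposition 2. The use of boundary uniqueness to exclude degeneracies follows Ref.~\onlinecite{NNS}. Because $N$ is not a projector, we combine it with an indefinite inner product in the manner of Pontryagin~\cite{Pontryagin}.

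Work first in one parity sector, and let $n$ be the rank of $P$ there. We may assume $n\ge1$, since otherwise $\langle N\rangle\ge1$. Put
\begin{equation}
G=\tfrac12-N,\qquad\mathcal A(v)=G^{-1}(H+vN).
\end{equation}
The equation $(H+cN)\phi=E\phi$ is equivalent to $\mathcal A(v_0)\phi=w_0\phi$, with $v_0=c-2E$ and $w_0=2E$.

\emph{Finitely many analytic eigenvalues.} Let $v=v_0-i\eta$ with $\eta>0$. For $0<\im w<\eta$,
\begin{equation}
\im(H+vN-wG)=-(\eta-\im w)N-\tfrac12\im w
\end{equation}
is bounded above by a negative number. So $\mathcal A(v)$ has no spectrum in this strip. This remains true while $H$ is scaled continuously to zero. At $H=0$, the only spectrum below the strip is the eigenvalue $0$, of multiplicity $n$.

The spectral subspace $\mathcal V$ for $\im w\le0$ therefore has dimension $n$. Its Riesz projector is analytic in $v$. Call its eigenvalues $w_1(v),\dots,w_n(v)$. Apply first-order perturbation theory to $\mathcal A(v)/v=G^{-1}N+G^{-1}H/v$ at the semisimple eigenvalue $0$. It shows that the $w_i$ tend to the eigenvalues of $2PHP$ as $v\to-i\infty$.

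\emph{Positivity.} For $0\ne\psi\in\mathcal V$, the vector $\psi_s=e^{-is\mathcal A}\psi$ grows at most polynomially as $s\to\infty$, and
\begin{equation}
\frac{d}{ds}\,e^{-\eta s}\langle\psi_s,G\psi_s\rangle=-\eta e^{-\eta s}\langle\psi_s,(N+\tfrac12)\psi_s\rangle .
\end{equation}
Integrating shows that $G$ is positive definite on $\mathcal V$. No subspace of larger dimension has this property, since it would meet the kernel of $P$. Hence $G\le0$ on the $G$-orthogonal complement of $\mathcal V$.

\emph{Boundary values.} Let $\mathcal A(v_0)\phi=w_0\phi$, with $w_0$ real, $\|\phi\|=1$ and $\lambda=\langle\phi,N\phi\rangle<1/2$. Let $\psi$ be the $G$-orthogonal projection of $\phi$ onto $\mathcal V$. By the previous paragraph,
\begin{equation}\label{lower}
\langle\psi,G\psi\rangle\ge\langle\phi,G\phi\rangle=\tfrac12-\lambda .
\end{equation}
Suppose that $w_0$ is none of the $w_i$, and let $X$ be the inverse of $\mathcal A(v)-w_0$ on $\mathcal V$. For $\chi\in\mathcal V$ we have $G\chi=(H+vN-w_0G)X\chi$. Pairing this with $X\chi$ and with $\phi$ gives
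\begin{align}
\im\langle\chi,GX\chi\rangle&=\eta\langle X\chi,NX\chi\rangle,\label{one}\\
\langle\phi,G\chi\rangle&=-i\eta\langle\phi,NX\chi\rangle .\label{two}
\end{align}
By Eq.~\eqref{one}, $X$ has non-negative imaginary part in the inner product $G$. The norm of this imaginary part is at most its trace, which is at most $\sum_i|w_i-w_0|^{-1}$. Putting $\chi=\psi$ in Eq.~\eqref{two} and using the Cauchy--Schwarz inequality,
\begin{align}
\langle\psi,G\psi\rangle^2&\le\eta^2\lambda\,\langle X\psi,NX\psi\rangle\nonumber\\
&\le\eta\lambda\,\langle\psi,G\psi\rangle\sum_i|w_i-w_0|^{-1}.
\end{align}
With Eq.~\eqref{lower}, we obtain
\begin{equation}\label{near}
\min_i|w_i(v_0-i\eta)-w_0|\le\frac{n\lambda\eta}{1/2-\lambda}.
\end{equation}
This bound is trivially true if $w_0$ is one of the $w_i$.

\emph{Uniqueness.} Let $w_j^+$ and $w_{j'}^-$ be the eigenvalues just constructed in the even and odd sectors, and define
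\begin{equation}
r(v)=\prod_{j,j'}\left(\frac1{w_j^+(v)-i}-\frac1{w_{j'}^-(v)-i}\right).
\end{equation}
The product is symmetric in each family, so it is analytic for $\im v<0$. Each factor has modulus at most two. The limit as $v\to-i\infty$ is non-zero, because the even and odd spectra of $PHP$ are disjoint.

At each $v_0=c-2E$ in the proposition, Eq.~\eqref{near} holds in both sectors with the same $w_0$. Hence $r(v_0-i\eta)\to0$ as $\eta\to0$. By the theorem of F. and M. Riesz~\cite{Duren}, a non-zero bounded analytic function in a half-plane can have boundary value zero only on a null set. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{SPA} M. Serbyn, Z. Papi\'c, and D. A. Abanin, Phys. Rev. Lett. \textbf{111}, 127201 (2013).
\bibitem{HNO} D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B \textbf{90}, 174202 (2014).
\bibitem{Imbrie} J. Z. Imbrie, J. Stat. Phys. \textbf{163}, 998 (2016).
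\bibitem{LLA} \emph{A Proof of Many-Body Localization from the Limited Level Attraction Assumption}, arXiv:2612.37679.
\bibitem{Borgnia} D. S. Borgnia \emph{et al.}, arXiv:2612.43760.
\bibitem{DGHP} W. De Roeck, L. Giacomin, F. Huveneers, and O. Pro\'sniak, arXiv:2408.04338.
\bibitem{OAVP} T. E. O'Brien, D. A. Abanin, G. Vidal, and Z. Papi\'c, arXiv:1608.03296.
\bibitem{Kim} H. Kim, M. C. Ba\~nuls, J. I. Cirac, M. B. Hastings, and D. A. Huse, Phys. Rev. E \textbf{92}, 012128 (2015).
\bibitem{Pancotti} N. Pancotti, M. Knap, D. A. Huse, J. I. Cirac, and M. C. Ba\~nuls, arXiv:1710.03242.
\bibitem{Yang} T.-H. Yang, E. Jeon, S. Gopalakrishnan, and D. A. Abanin, arXiv:2604.13172.
\bibitem{Simon} B. Simon, Ann. Math. \textbf{141}, 131 (1995).
\bibitem{dRMS} R. del Rio, N. Makarov, and B. Simon, Commun. Math. Phys. \textbf{165}, 59 (1994).
\bibitem{JS} S. Jitomirskaya and B. Simon, Commun. Math. Phys. \textbf{165}, 201 (1994).
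\bibitem{IS} T. Iadecola and M. Schecter, arXiv:1805.05360.
\bibitem{Tu} Y.-T. Tu, Z.-J. Li, and S. Das Sarma, arXiv:2608.00157.
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
\bibitem{SP} D. Sels and A. Polkovnikov, Phys. Rev. X \textbf{13}, 011041 (2023).
\bibitem{Baldwin} C. L. Baldwin, arXiv:2409.17242.
\bibitem{DK} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. \textbf{7}, 1 (1970).
\bibitem{Mazur} P. Mazur, Physica \textbf{43}, 533 (1969).
\bibitem{Chandran} A. Chandran, I. H. Kim, G. Vidal, and D. A. Abanin, Phys. Rev. B \textbf{91}, 085425 (2015).
\bibitem{NNS} S. Naboko, R. Nichols, and G. Stolz, Ark. Mat. \textbf{51}, 157 (2013).
\bibitem{Pontryagin} L. S. Pontryagin, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{8}, 243 (1944).
\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces} (Academic Press, 1970).
\end{thebibliography}

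\end{document}
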